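\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Example}[Theorem]{Example}
\newtheorem{Remark}[Theorem]{Remark}

\newcommand{\C}{\mathbb C}
\newcommand{\G}{\mathcal G}
\newcommand{\F}{\mathcal F}
\newcommand{\K}{\mathcal K}
\newcommand{\g}{\mathfrak g}
\newcommand{\z}{\mathfrak z}
\newcommand{\gal}{\mathfrak{gal}}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Frac}{Frac}
\DeclareMathOperator{\trdeg}{trdeg}

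\title{Algebraic Integrability and Transcendence of Lie Equations\\ for Arbitrary Finite-Dimensional Lie Pseudogroups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine which finite-dimensional $\mathcal D$-groupoids are isogenous to an algebraic group action, with no assumption of transitivity and no assumption on the Lie algebra. There are exactly two obstructions: the differential Galois group of the linearized equations, and an integer, the central defect, that comes from abelian integrals with values in the center of the Lie algebra. We list the Lie algebras for which the first obstruction suffices. For a $\mathcal D$-groupoid that is not integrable, we describe the rational first integrals of its Lie equation on the identity component by means of an algebraic group. In the transitive semisimple case, it follows that the transcendence degree of a very general solution is the dimension of a general double coset of the Galois group.
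\end{abstract}

\noindent\emph{2020 Mathematics Subject Classification:} 12H05; 58H05; 14L10; 34M15

\section{Introduction}

Lie's theorems turn a finite-dimensional Lie algebra of vector fields into a local transformation group. When the defining equations are algebraic, one may ask whether the transformations are algebraic too, and whether they form an algebraic group. The natural setting for the question is that of Malgrange's $\mathcal D$-groupoids \cite{Mal01}. Such a groupoid $\G$ is called \emph{algebraically integrable} if it is isogenous to the action groupoid of an algebraic group. Bl\'azquez-Sanz and Casale \cite{BC} gave a Galois-theoretic criterion for parallelisms with centerless Lie algebra. Casale, Loray, Pereira and Touzet \cite{CLPT} treated primitive Lie algebras of rational vector fields, and Malgrange \cite{Mal12} characterized algebraic groups among simply transitive $\mathcal D$-groupoids through their diagonal action. The most general criterion known to us is due to Arenas Tirado, Bl\'azquez Sanz and Casale \cite[Theorems~3.10 and~3.11]{ABC}: if $\G$ is finite-dimensional and \emph{transitive}, and its Lie algebra $\g$ is \emph{centerless}, then $\G$ is algebraically integrable if and only if the Galois group of the linear connection $\nabla$ on $\Lie(\G)$ is finite. Here we remove both hypotheses. Our results may be summarized as follows.

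\medskip
\emph{The algebraic integrability of a finite-dimensional $\mathcal D$-groupoid is obstructed only by the Galois group of its linearized equations and by abelian integrals with values in the center of its Lie algebra. The transcendence caused by these obstructions is governed by an algebraic group.}
\medskip

In detail, when $\Gal(\nabla)$ is finite we attach to $\G$ an integer $c(\G)\geq0$, its \emph{central defect}, which vanishes if $\g$ is centerless. Theorem~\ref{thm:main} states that an arbitrary finite-dimensional $\mathcal D$-groupoid is algebraically integrable if and only if $\Gal(\nabla)$ is finite and $c(\G)=0$, and also if and only if all its solutions are algebraic. Theorem~\ref{thm:pull} characterizes in the same way the pullbacks of action groupoids. In particular, the criteria of \cite{ABC} hold without transitivity (Corollary~\ref{cor:centerless}). The defect cannot be dispensed with: for \emph{every} algebraic Lie algebra with nonzero center there are transitive $\mathcal D$-groupoids with trivial Galois group and arbitrarily large defect (Theorem~\ref{thm:sharp}).

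We then measure the failure of integrability by the transcendence degree $\delta(\G)$ of a very general solution in the identity component. Theorem~\ref{thm:E} identifies, for every finite-dimensional $\G$, the rational first integrals on that component with the Galois-invariant functions on an algebraic group. Theorem~\ref{thm:delta} draws explicit formulas from this. For instance, if $\G$ is transitive and $\g$ is semisimple, then
\[
\delta(\G)=\dim\bigl(\gal(\nabla)+h\,\gal(\nabla)\,h^{-1}\bigr)
\]
for a general element $h$ of the adjoint group. For these groupoids, the criterion of \cite{ABC} tells when this number is zero. When the Galois group is large, the Ax--Schanuel theorems of \cite{BCFN} give finer information of a different kind. The formula above holds for every Galois group.

\begin{Remark}
Several of our tools are borrowed. The idea of integrating a parallelism through its adjoint representation, and the resulting algebraicity of $\ad\g$, come from \cite{BC}. The passage from closed forms to commutative algebraic groups is classical \cite{Ser,FW}. For one vector field on a line, the defect reflects Rosenlicht's distinction between exact forms, multiples of logarithmic forms, and all others \cite{Ros}. Schlichting's theorem has been applied to commensurable fields in \cite{Wag}. Finally, obtaining a group from a rational addition theorem goes back to Weierstrass and Weil, and underlies the Galois theory of \cite{BB}.
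\end{Remark}

\section{Preliminaries}

This section fixes notation and states the results that we quote. All varieties are complex. A \emph{cover} of an irreducible variety is a dominant, generically finite morphism from an irreducible variety. Our statements are birational, so we shrink varieties freely. Algebraic groups need not be affine or connected. For a Lie group or algebraic group $G$, we let $\Lie(G)$ be the algebra of \emph{right} invariant vector fields, $\omega_G$ the right invariant Maurer--Cartan form, and $\ad$ the differential of the adjoint representation $\Ad$.

\subsection[Finite-dimensional D-groupoids]{Finite-dimensional $\boldsymbol{\mathcal D}$-groupoids}

Let $\G$ be a finite-dimensional $\mathcal D$-groupoid on a smooth irreducible variety $M$ of dimension~$n$. We use the following description \cite[Sections~2.1 and~2.2]{ABC}, valid after replacing $M$ by a dense affine open subset.

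For $k$ large, $\G$ is identified with a smooth closed subgroupoid of the groupoid $\Aut_k(M)$ of $k$-jets of local biholomorphisms. It has pure dimension $n+r$, and its source and target maps $s,t$ are smooth. A \emph{solution} is a local biholomorphism $\sigma$ whose jets $j_x\sigma$ lie in $\G$. Each point of $\G$ is the jet of a unique germ of solution. The images of the maps $x\mapsto j_x\sigma$ are the plaques of a regular algebraic foliation $\F$ of rank $n$, transverse to the fibers of $s$. We denote by $\G^0$ the irreducible component of $\G$ that contains the identities.

The vector bundle $\Lie(\G)\to M$ has rank $r$ and carries a flat algebraic connection $\nabla$. Its horizontal sections are the jets of the \emph{infinitesimal generators}, that is, of the vector fields whose flows are solutions. Their germs at a point $x_0$ form an $r$-dimensional Lie algebra $\g$, whose center we call $\z$. A Lie group $\mathbf G$ with Lie algebra $\g$ acts locally near $x_0$ by solutions, and
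\begin{equation}\label{eq:chart}
(x,g)\longmapsto j_xg,\qquad (x,g)\in M\times\mathbf G\ \text{ near }(x_0,1),
\end{equation}
is an analytic chart of $\G$ in which the plaques of $\F$ are given by $g=\mathrm{const}$.

If $\pi\colon\widetilde M\to M$ is an \'etale cover, the \emph{pullback} $\pi^*\G=\widetilde M\times_M\G\times_M\widetilde M$ is the $\mathcal D$-groupoid whose solutions are the local lifts of those of $\G$. Two $\mathcal D$-groupoids are \emph{isogenous} if they have the same pullback to a common cover. If an algebraic group $G$ acts faithfully on an irreducible variety $N$, the \emph{action groupoid} $G\ltimes N$ is the $\mathcal D$-groupoid whose solutions are the restrictions of elements of $G$. The map $(g,y)\mapsto j_yg$ identifies it birationally with $G\times N$. Following \cite{ABC}, we call $\G$ \emph{algebraically integrable} if it is isogenous to an action groupoid.

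\subsection{Picard--Vessiot theory}

Consider a flat algebraic connection on a smooth irreducible variety $Y$. The coordinates, in a rational frame, of its horizontal germs at a point generate over $\C(Y)$ a field of meromorphic germs, the \emph{Picard--Vessiot field}. Rational vector fields act on this field as derivations. The \emph{Galois group} consists of the automorphisms over $\C(Y)$ that commute with them. It is a linear algebraic group acting faithfully on the space of horizontal germs. Its fixed field is $\C(Y)$, and its dimension is the transcendence degree of the extension \cite[Chapter~1 and Appendix~D]{vdPS}. Thus it is trivial if and only if the horizontal sections are rational, and finite if and only if they become rational on a cover. We write $\Gal(\nabla)\subset\GL(\g)$ for the Galois group of $\Lie(\G)$ and $\gal(\nabla)$ for its Lie algebra.

\subsection{Algebraic solutions and first integrals}

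The Zariski closure of a very general leaf of an algebraic foliation has codimension equal to the transcendence degree of the field of rational first integrals \cite{Bon}. This degree does not change on a cover, because the minimal polynomial of an algebraic first integral has first integrals as coefficients. Writing $\C(\G^0)^\F$ for the field of rational first integrals of $\F$ on $\G^0$, we put
\[
\delta(\G)=r-\trdeg_\C\C(\G^0)^\F .
\]
This is the transcendence degree over $\C(M)$ of the field generated by a very general solution in $\G^0$ and all its derivatives. A solution is \emph{algebraic} if the Zariski closure of its graph has dimension $n$. Equivalently, the closure of the corresponding leaf has dimension $n$.

\begin{Lemma}\label{lem:leaves}
All solutions of $\G$ are algebraic if and only if $\F$ has $r$ algebraically independent rational first integrals on each irreducible component of $\G$. In that case the closures of the leaves have bounded degree in a projective embedding of $\G$.
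\end{Lemma}

\begin{proof}
The first integrals exist by \cite{Bon} if all solutions are algebraic. Conversely, suppose that they exist on a component $Y$. They define a map to $\C^r$, which is a submersion on a dense open set $Y'$. The closure of a leaf that meets $Y'$ is a component of the closure of a fiber, so its degree is at most some fixed $d$. Any $y\in Y$ is a limit of points $y_i\in Y'$. By compactness of Chow varieties, we may assume that the closures of the leaves through the $y_i$ converge to an $n$-cycle of degree at most $d$. Since $\F$ is regular, the plaque through $y$ is the limit of the plaques through the $y_i$, and so lies in that cycle. Hence the closure of the leaf through $y$ has dimension $n$ and degree at most $d$.
\end{proof}

\subsection{Algebraic groups}

We use four known theorems.
\begin{itemize}\itemsep=0pt
\item[(W1)] An irreducible variety with an associative rational law such that $(a,b)\mapsto(a,ab)$ and $(a,b)\mapsto(ab,b)$ are birational is birational to a connected algebraic group, compatibly with the laws (Weil \cite{Weil}).
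\item[(W2)] Let $G$ be a group of birational transformations of an irreducible projective variety $N$ whose graphs have bounded degree. Then $N$ has a smooth projective birational model on which $G$ acts by automorphisms, and $G$ meets only finitely many components of the automorphism group of that model (Weil \cite{Weil}; see \cite{HZ} and \cite[Section~2]{Can} for this form).
\item[(S)] Let $U$ be a subgroup of a group $\mathbf S$ such that the indices $[U:U\cap\gamma U\gamma^{-1}]$, $\gamma\in\mathbf S$, are bounded. Then there is a normal subgroup $V$ of $\mathbf S$ such that $U\cap V$ has finite index in both $U$ and $V$ (Schlichting \cite{Sch}, Bergman--Lenstra \cite{BL}).
\item[(G)] A complex Lie algebra $\g$ is \emph{algebraic}, meaning isomorphic to the Lie algebra of a linear algebraic group, if and only if $\ad\g$ is the Lie algebra of an algebraic subgroup of $\GL(\g)$ (Goto \cite{Goto}).
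\end{itemize}
The next two lemmas are standard.

\begin{Lemma}\label{lem:gen}
Let $f\colon Y\to G$ be a morphism from a smooth irreducible variety to an algebraic group, with $1\in f(Y)$. Then $f(Y)$ generates a connected closed subgroup. If $f^*\omega_G$ takes values in a subalgebra $\mathfrak s\subset\Lie(G)$, the Lie algebra of this subgroup is contained in $\mathfrak s$.
\end{Lemma}

\begin{proof}
By \cite[Proposition~I.2.2]{Bor}, the subgroup is closed and connected, and it is the image of a map $\mu(y_1,\dots,y_m)=\prod f(y_i)^{\pm1}$. Let $S$ be the connected analytic subgroup with Lie algebra $\mathfrak s$. The map $f$ is tangent to the foliation by cosets $Sg$, so it is a holomorphic map into $S$. Then so is $\mu$, and $\mu^*\omega_G$ takes values in $\mathfrak s$. It remains to note that $\mu$ is generically a submersion onto its image.
\end{proof}

\begin{Lemma}\label{lem:closed}
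Let $\eta$ be a closed rational $1$-form on an irreducible variety $Y$, with values in a finite-dimensional vector space $\z$. There are a connected commutative algebraic group $B$, a rational map $h\colon Y\dashrightarrow B$ and a linear map $\ell\colon\Lie(B)\to\z$ such that $\eta=\ell\circ h^*\omega_B$.
\end{Lemma}

\begin{proof}
We may assume that $Y$ is smooth and affine and that $\eta$ is regular. The semi-abelian Albanese map $Y\to J$ induces an isomorphism on $H^1(\,\cdot\,,\C)$ \cite{Ser}. Let $J^\natural\to J$ be the pullback of the universal vector extension of the abelian quotient of $J$. Invariant $1$-forms represent $H^1(\,\cdot\,,\C)$ bijectively on a torus and on the universal vector extension of an abelian variety \cite{MM}. By the five lemma they also do so on $J^\natural$, and $H^1(J^\natural,\C)=H^1(J,\C)$. As $Y$ is affine, the Albanese map lifts to $J^\natural$. Hence $\eta$ is cohomologous to the pullback of a $\z$-valued invariant form on $J^\natural$. By the algebraic de Rham theorem \cite{Gro}, the difference is the differential of a regular map $Y\to\z$. Take $B=J^\natural\times\z$.
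\end{proof}

\section[Isogeny and integrability]{Isogeny and integrability of arbitrary finite-dimensional $\boldsymbol{\mathcal D}$-groupoids}

The method of \cite{ABC} rests on the parallelism of one source fiber of $\G$. In the intransitive case such a fiber sees only one orbit. We work instead with a Maurer--Cartan form on the whole of $\G$, and ask how small an algebraic group can produce it.

\subsection{Models of Maurer--Cartan forms}

By a \emph{Maurer--Cartan form} on an irreducible variety $Y$ we mean a rational $\g$-valued $1$-form $\omega$ that is surjective at a general point and satisfies $d\omega+\frac12[\omega,\omega]=0$.

\begin{Definition}
A \emph{model} of $\omega$ is a triple $(G,f,\lambda)$ consisting of a connected algebraic group $G$, a morphism $f\colon Y'\to G$ from a cover of $Y$, and a Lie algebra morphism $\lambda\colon\Lie(G)\to\g$, such that $\omega=\lambda\circ f^*\omega_G$ on $Y'$. The model is \emph{reduced} if
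\begin{itemize}\itemsep=0pt
\item[(R1)] $f(Y')$ is not contained in a coset $G'g$ of a proper algebraic subgroup $G'$;
\item[(R2)] no normal algebraic subgroup of positive dimension has its Lie algebra in $\ker\lambda$.
\end{itemize}
\end{Definition}

The map $\lambda$ is always onto. Every model can be reduced in two steps. First translate $f$ on the right so that $1\in f(Y')$, and replace $G$ by the subgroup generated by $f(Y')$. Then divide by the largest connected normal algebraic subgroup whose Lie algebra lies in $\ker\lambda$. Neither step raises the dimension, and the first step leaves $G$ unchanged if (R1) holds.

\begin{Proposition}\label{prp:unique}
Let $(G_1,f_1,\lambda_1)$ and $(G_2,f_2,\lambda_2)$ be reduced models of $\omega$. There is a connected algebraic group $G$ with isogenies onto $G_1$ and $G_2$ under which $\lambda_1$ and $\lambda_2$ agree.
\end{Proposition}

\begin{proof}
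Pass to a common smooth cover $Y'$, and translate so that $f=(f_1,f_2)$ takes the value $(1,1)$. The form $f^*\omega_{G_1\times G_2}$ takes values in the subalgebra $\mathfrak s=\{(v_1,v_2)\mid\lambda_1v_1=\lambda_2v_2\}$. By Lemma~\ref{lem:gen}, the group $G$ generated by $f(Y')$ satisfies $\Lie(G)\subset\mathfrak s$. Both projections of $G$ are onto, by (R1). Therefore the kernel of $G\to G_1$ is a normal subgroup of $G_2$. Its Lie algebra lies in $\ker\lambda_2$, so it is finite by (R2). The same holds for $G\to G_2$.
\end{proof}

If $\omega$ has a model, we define its \emph{defect} by $c(\omega)=\dim\ker\lambda$ for a reduced model. Equivalently, $\dim\g+c(\omega)$ is the least dimension of a model. The defect does not change when $Y$ is replaced by a cover.

\subsection{Canonical form and central defect}

Suppose that $\Gal(\nabla)$ is trivial, so that $\g$ consists of algebraic vector fields on $M$. For $X\in\g$, let $\widetilde X$ be the algebraic vector field on $\G$ whose flow is left composition with the flow of $X$. These fields trivialize $\ker ds$, which is complementary to $\F$. The \emph{canonical form} of $\G$ is the $\g$-valued algebraic $1$-form $\omega$ defined by
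\[
\omega|_\F=0,\qquad\omega(\widetilde X)=X .
\]
A solution $\sigma$ sends infinitesimal generators to infinitesimal generators, so it induces an automorphism $\sigma_*$ of $\g$. The $k$-jet of $\sigma_*X$ depends algebraically on the $(k+1)$-jet of $\sigma$, which is itself a regular function on $\G$. We thus obtain a morphism of varieties
\[
A\colon\G\to\GL(\g),\qquad A(j_x\sigma)=\sigma_* .
\]
Near any point $j_{x_1}\sigma$ of $\G$ we have the chart $(x,g)\mapsto j_x(g\circ\sigma)$. In this chart $\omega=\omega_{\mathbf G}$ and $A=\Ad_g\circ\,\sigma_*$. Hence $\omega$ is a Maurer--Cartan form on each component of $\G$, and
\begin{equation}\label{eq:A}
A^*\omega_{\GL(\g)}=\ad\circ\,\omega .
\end{equation}

\begin{Proposition}\label{prp:exist}
Assume that $\Gal(\nabla)$ is trivial. Then $\g$ is algebraic, and on each irreducible component $Y$ of $\G$ the canonical form has a reduced model $(\widehat G,f,\lambda)$ with $\ker\lambda$ central in $\Lie(\widehat G)$. If $\z=0$, then $\ker\lambda=0$.
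\end{Proposition}

\begin{proof}
Translate $A|_Y$ on the right so that it takes the value $1$. Its image generates a connected algebraic group $G_{\rm ad}$. By Lemma~\ref{lem:gen} and \eqref{eq:A} we have $\Lie(G_{\rm ad})\subset\ad\g$, with equality because $\omega$ is onto. If $\z=0$, then $(G_{\rm ad},A,\ad^{-1})$ is a model of dimension $r$, and the defect is zero.

In general, (G) gives a connected linear algebraic group $G_0$ with Lie algebra $\g$. The morphism $\Ad\colon G_0\to G_{\rm ad}$ is onto, so on some cover $Y'$ of $Y$ we can write $A=\Ad\circ\,a$ with $a\colon Y'\to G_0$. By \eqref{eq:A}, the form
\begin{equation}\label{eq:eta}
\eta=\omega-a^*\omega_{G_0}
\end{equation}
takes values in $\z$. Consequently $[\omega,\omega]=[a^*\omega_{G_0},a^*\omega_{G_0}]$, and the two Maurer--Cartan equations give $d\eta=0$. Write $\eta=\ell\circ h^*\omega_B$ as in Lemma~\ref{lem:closed}. Then $G_0\times B$, together with $f=(a,h)$ and $\lambda(v,w)=v+\ell(w)$, is a model of $\omega$. The kernel of $\lambda$ lies in $\z\times\Lie(B)$, so it is central. It remains central after reduction.
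\end{proof}

\begin{Definition}
Assume that $\Gal(\nabla)$ is finite, and let $\pi\colon\widetilde M\to M$ be a cover on which the infinitesimal generators become rational. The \emph{central defect} $c(\G)$ is the largest defect of the canonical form on an irreducible component of $\pi^*\G$.
\end{Definition}

Passing to a further cover of $\widetilde M$ replaces each component by finitely many covers of it and pulls back the canonical form. So $c(\G)$ does not depend on $\pi$ and is invariant under isogeny. The proof above shows how to find it: map to a commutative group by the integrals of the closed form \eqref{eq:eta}, and reduce the resulting model.

\subsection{The integrability theorems}

\begin{Theorem}\label{thm:main}
For any finite-dimensional $\mathcal D$-groupoid $\G$, the following are equivalent:
\begin{itemize}\itemsep=0pt
\item[$(a)$] $\gal(\nabla)=0$ and $c(\G)=0$.
\item[$(b)$] Every solution of $\G$ is algebraic.
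\item[$(c)$] $\G$ is isogenous to $G\ltimes N$ for a faithful action of an algebraic group $G$ with Lie algebra~$\g$.
\end{itemize}
\end{Theorem}

\begin{proof}
Assume (c). The infinitesimal generators of $G\ltimes N$ are rational, and its canonical form is the pullback of $\omega_G$ by the projection $G\times N\to G$. Since (a) is invariant under isogeny, it holds for $\G$.

Assume (a). On a cover of each component of $\G$, the canonical form has a model with $\lambda$ bijective. Then $f$ has rank $r$ and is constant on the leaves of $\F$. This gives $r$ independent first integrals, and (b) follows from Lemma~\ref{lem:leaves}.

Assume (b). We construct $G$ and $N$ in three steps.

\smallskip
\emph{Step 1: the solutions as a group.}
Let $K=\C(M)$ and let $\Omega$ be an algebraic closure of $K$. For $\gamma\in\Aut(\Omega/\C)$, the two embeddings $\mathrm{id}$ and $\gamma$ of $K$ into $\Omega$ define an irreducible correspondence $Z_\gamma\subset M\times M$. Its function field is $K\cdot\gamma K$, and both projections are covers. Every correspondence with this property is of the form $Z_\gamma$. A \emph{branch} of $Z_\gamma$ is a local biholomorphism whose graph lies in $Z_\gamma$. The $k$-jets of the branches define a rational map $Z_\gamma\dashrightarrow\Aut_k(M)$, so either all branches are solutions or none is. Let $\mathbf S$ be the set of those $\gamma$ for which they are solutions.

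The embeddings $\mathrm{id},\gamma,\gamma\gamma'$ define an irreducible subvariety of $M^3$ that projects dominantly to $Z_\gamma$, $Z_{\gamma'}$ and $Z_{\gamma\gamma'}$. Hence a general branch of $Z_{\gamma\gamma'}$ is a composition of branches of the other two. Also $Z_{\gamma^{-1}}$ is the transpose of $Z_\gamma$. So $\mathbf S$ is a group, and it contains $U=\Aut(\Omega/K)$. For $\gamma\in\mathbf S$, the variety $Z_\gamma$ is the closure of the image of a leaf under $(s,t)$. By Lemma~\ref{lem:leaves}, these varieties have bounded degree.

\smallskip
\emph{Step 2: an invariant function field.}
The index $[U:U\cap\gamma U\gamma^{-1}]$ equals $[K\cdot\gamma K:K]$, the degree of the first projection of $Z_\gamma$. It is therefore bounded on $\mathbf S$. Let $V$ be the normal subgroup given by (S). Choose a subgroup $V_1\subset U\cap V$ that is normal and of finite index in $V$, and put
\[
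L=\Omega^V,\qquad K_1=\Omega^{V_1}.
\]
Each element of $K_1$ has at most $[U:V_1]<\infty$ conjugates over $K$, so $K_1/K$ is finite. The finite group $V/V_1$ acts on $K_1$ with fixed field $L$. Hence $K_1/L$ is a finite Galois extension, all of whose automorphisms are induced by $V$. It follows that $\Aut(\Omega/L)\subset VU\subset\mathbf S$. Since $V$ is normal, $\mathbf S$ preserves $L$. If $G$ denotes the image of $\mathbf S$ in $\Aut(L/\C)$, we obtain
\begin{equation}\label{eq:S}
\mathbf S=\{\gamma\in\Aut(\Omega/\C)\mid\gamma L=L\text{ and }\gamma|_L\in G\}.
\end{equation}

\emph{Step 3: the algebraic group.}
Let $N$ be a projective model of $L$, and let $\widetilde M$ be a model of $K_1$ with covers $\pi_1\colon\widetilde M\to M$ and $\pi_2\colon\widetilde M\to N$. We regard $G$ as a group of birational transformations of $N$. The graph of $\gamma|_L$ is the closure of the image under $\pi_2\times\pi_2$ of a component of $(\pi_1\times\pi_1)^{-1}(Z_\gamma)$. By B\'ezout's theorem these graphs have bounded degree. By (W2) we may assume that $N$ is smooth and that $G$ is Zariski dense in an algebraic group $\overline G$ of automorphisms of $N$.

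Shrink $\widetilde M$ so that $\pi_1$ and $\pi_2$ are \'etale, and consider
\[
\Theta=\{(g,p,q)\in\overline G\times\widetilde M\times\widetilde M\mid g\pi_2(p)=\pi_2(q)\}.
\]
A point of $\Theta$ determines a germ $\pi_1\pi_2^{-1}g\,\pi_2\pi_1^{-1}$ from $\pi_1(p)$ to $\pi_1(q)$, and the $k$-jet of this germ depends algebraically on the point. By \eqref{eq:S}, the jet lies in $\G$ when $g\in G$. The projection $\Theta\to\overline G$ is smooth and surjective. In particular it is open, so the points lying over $G$ are dense in $\Theta$. Thus the jet lies in $\G$ for every point of $\Theta$, which proves that $G=\overline G$.

Finally, $\pi_1^*\G$ and $\pi_2^*(G\ltimes N)$ have only algebraic solutions. An algebraic local biholomorphism of $\widetilde M$ is a branch of the correspondence on $\widetilde M$ defined by some $\gamma\in\Aut(\Omega/\C)$. It solves the first groupoid if and only if $\gamma\in\mathbf S$, and the second if and only if $\gamma|_L\in G$. By \eqref{eq:S} the two groupoids are equal. In particular $\Lie(G)\simeq\g$.
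\end{proof}

\begin{Theorem}\label{thm:pull}
For any finite-dimensional $\mathcal D$-groupoid $\G$, the following are equivalent:
\begin{itemize}\itemsep=0pt
\item[$(a)$] $\Gal(\nabla)$ is trivial and $c(\G)=0$.
\item[$(b)$] $\G=\pi^*(G\ltimes N)$ for a faithful action of an algebraic group $G$ with Lie algebra $\g$ and a dominant, generically finite rational map $\pi\colon M\dashrightarrow N$.
\end{itemize}
\end{Theorem}

\begin{proof}
Under (b), the infinitesimal generators are pullbacks of rational vector fields, and $c(\G)=0$ by Theorem~\ref{thm:main}.

Assume (a), and keep the notation of the previous proof. The image $\Phi$ of $U$ in $G$ is finite, because $V_1$ acts trivially on $L$. An element of $\Lie(G)$ is a derivation of $L$, and extends uniquely to a derivation $\partial$ of $\Omega$. This is an infinitesimal generator of $\G$, so $\partial K\subset K$ by hypothesis. For $u\in U$, the derivations $u\partial u^{-1}$ and $\partial$ agree on $K$, hence on $\Omega$. Therefore $\Phi$ centralizes the identity component of $G$, and has only finitely many conjugates in $G$.

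By Dietzmann's lemma, a finite set of torsion elements that is stable under conjugation generates a finite group. So $\Phi$ lies in a finite normal subgroup $\Psi$ of $G$. We have $L^\Psi\subset\Omega^U=K$. As $L/L^\Psi$ is Galois with group $\Psi\subset G$, equality \eqref{eq:S} also holds with $L^\Psi$ and $G/\Psi$ in place of $L$ and $G$. The last paragraph of the previous proof now shows that $\G$ is the pullback of the action groupoid of $G/\Psi$ by the map $M\dashrightarrow N/\Psi$.
\end{proof}

\begin{Corollary}\label{cor:centerless}
Let $\G$ be a finite-dimensional $\mathcal D$-groupoid, transitive or not, with centerless Lie algebra. Then $\G$ is algebraically integrable if and only if $\Gal(\nabla)$ is finite, and $\G$ is the pullback of an action groupoid if and only if $\Gal(\nabla)$ is trivial.
\end{Corollary}

\begin{proof}
The defect vanishes by Proposition~\ref{prp:exist}.
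\end{proof}

If $\G$ is transitive, then $G$ has a dense orbit $G/H$ in $N$, and Corollary~\ref{cor:centerless} gives the criteria of \cite{ABC}. In the presence of a center, it is not enough to test integrability on each orbit, or on the identity component.

\begin{Example}
On $\C\times\C^*$, the maps $(b,x)\mapsto(b,X)$ with $X=xe^{\alpha b+\beta}$ form the $\mathcal D$-groupoid defined by $xX_x=X$ and $(X_b/X)_b=0$. Its generators $bx\partial_x$ and $x\partial_x$ are rational, and on each orbit $b=\mathrm{const}$ it induces the action of $\mathbb G_m$. In the coordinates $b$, $x$, $p=X_b/X$, $q=X/x$ of $\G$, we have $\omega=(dp,\ dq/q-d(pb))$. The dominant map $(p,pb,q)$ to $\mathbb G_a^2\times\mathbb G_m$ gives a model. Here $\ker\lambda$ is spanned by $(0,1,1)$, which is not tangent to a one-dimensional algebraic subgroup. So $c(\G)=1$.
\end{Example}

\begin{Example}
On $\mathbb G_a\times\mathbb G_m$, consider the local maps $(x,y)\mapsto(X,Y)$ that preserve the unordered pair $\{dx,dy/y\}$. The Galois group is trivial, and $\G^0$ is the action groupoid of $\mathbb G_a\times\mathbb G_m$. On the other component, $\omega=(dX-dy/y,\ dY/Y-dx)$ has defect $2$. Its solutions $(X,Y)=(\log y+\alpha,\ \beta e^x)$ are indeed transcendental.
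\end{Example}

\subsection{When the linear criterion suffices}

\begin{Theorem}\label{thm:sharp}
For a finite-dimensional complex Lie algebra $\g$, the following are equivalent:
\begin{itemize}\itemsep=0pt
\item[$(a)$] Every $\mathcal D$-groupoid with Lie algebra $\g$ and finite Galois group is algebraically integrable.
\item[$(b)$] Either $\g$ is centerless or $\g$ is not algebraic.
\end{itemize}
If $(b)$ fails, there are transitive $\mathcal D$-groupoids with Lie algebra $\g$, trivial Galois group and arbitrarily large central defect.
\end{Theorem}

\begin{proof}
If $\g$ is centerless, (a) holds by Corollary~\ref{cor:centerless}. If $\g$ is not algebraic, the Galois group is never finite by Proposition~\ref{prp:exist}, and (a) is vacuous. It remains to prove the last assertion.

Let $\g=\Lie(G_0)$ with $G_0$ connected and linear, and let $0\neq z\in\z$. Take a nonconstant regular function $u$ on $G_0$, distinct values $a_0,\dots,a_m$ of $u$, and $\mathbb Q$-linearly independent numbers $c_0,\dots,c_m$. Put
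\[
\eta=\sum_{i=0}^m c_i\frac{du}{u-a_i},\qquad\theta=\omega_{G_0}+\eta\,z .
\]
After scaling the $c_i$, we may assume that $1+\eta(z)$ is not identically zero. Then $\theta$ is regular and invertible on a dense open set $M\subset G_0$. Locally $\theta=\Delta^*\omega_{G_0}$, where $\Delta(g)=g\exp(z\int\eta)$. Since $z$ is central, the pullback by $\Delta$ of the left invariant Maurer--Cartan form is the rational parallelism $\Ad_g^{-1}\circ\,\theta$. Its local symmetries are the conjugates of left translations by $\Delta$. They form a transitive $\mathcal D$-groupoid $\G\simeq M\times M$, whose infinitesimal generators are the vector fields $X$ with $\theta(X)$ constant. These are rational, so $\Gal(\nabla)$ is trivial. The canonical form restricts to $\theta$ on each source fiber. Restricting a model to a general fiber gives $c(\G)\geq c(\theta)$.

Let $T=\mathbb G_m^{m+1}$. The form $\theta$ has the model
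\[
G_0\times T,\qquad f(g)=(g,\,u(g)-a_0,\dots,u(g)-a_m),\qquad\lambda(v,\tau)=v+\Bigl(\sum c_i\tau_i\Bigr)z .
\]
We check (R1). Suppose that $f(M)$ lies in a coset of a proper subgroup $G'$. Then $G'$ projects onto $G_0$, so $G'\cap T\neq T$. A nontrivial character of $T$ that kills $G'\cap T$ induces a character of $G_0=G'/(G'\cap T)$. Hence some product $\prod(u-a_i)^{n_i}$, with the $n_i$ not all zero, is a constant multiple of a character of $G_0$. This is impossible, since the product has a zero or a pole on $G_0$.

Now let $D$ be an algebraic subgroup with $\Lie(D)\subset\ker\lambda$. The Lie algebra of $D\cap T$ is spanned by integer vectors satisfying $\sum c_i\tau_i=0$, so it is zero. The projection of $\Lie(D)$ to $\g$ lies in $\C z$. Thus $\dim D\leq1$. The reduced model therefore has dimension at least $r+m$, and $c(\G)\geq m$.
\end{proof}

\section{First integrals and transcendence of solutions}

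We now allow an arbitrary Galois group $\Gamma=\Gal(\nabla)$. Let $R$ be the Picard--Vessiot field of $\nabla$ at $x_0$. Inside the field of meromorphic germs on $\G$ at the identity over $x_0$, set
\[
\mathcal P=\C(\G^0)\cdot s^*R\cdot t^*R .
\]
This is the Picard--Vessiot field of $s^*\nabla\oplus t^*\nabla$ on $\G^0$. We call its Galois group $\Sigma\subset\Gamma\times\Gamma$. Let $\mathcal M$ be the field of meromorphic germs on $\mathbf G$ at $1$. In the chart \eqref{eq:chart}, the elements of $\mathcal P$ that are constant along $\F$ form the field
\[
\K=\mathcal P\cap\mathcal M .
\]
It is finitely generated over $\C$, because $\mathcal P$ is.

\subsection{The group of first integrals}

We identify $\mathcal M\otimes_\C\mathcal M$ with a ring of germs in two variables $(a,b)\in\mathbf G^2$.

\begin{Lemma}\label{lem:add}
Let $\K\subset\mathcal M$ be a finitely generated extension of $\C$ that is stable under right invariant vector fields and under $g\mapsto g^{-1}$. Suppose that $F(ab)\in\Frac(\mathcal M\otimes\mathcal M)$ for all $F\in\K$. Then $\K=\iota^*\C(E)$ for a connected algebraic group $E$ and a local homomorphism $\iota\colon\mathbf G\to E$ with Zariski dense image.
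\end{Lemma}

\begin{proof}
The field $\K$ is also stable under left invariant vector fields. For $F\in\K$ we have a relation
\begin{equation}\label{eq:add}
F(ab)\sum_j\beta_j(a)v_j(b)=\sum_i\alpha_i(a)u_i(b),\qquad\sum_j\beta_j\otimes v_j\neq0,
\end{equation}
with $\alpha_i,\beta_j,u_i,v_j\in\mathcal M$. We may take each of the families $(u_i)$ and $(v_j)$ to be linearly independent over $\C$. Multiply by a common denominator of these functions of $b$. For general $a$, both sides are then holomorphic at $b=1$. Their equality is equivalent to the equality, at $b=1$, of all their iterated derivatives in $b$ along left invariant vector fields. This is a homogeneous linear system in the unknowns $(\alpha_i,\beta_j)$. Its coefficients are $\C$-linear combinations of $1$ and of left invariant derivatives of $F$, so they lie in $\K$. The system has a nonzero solution in $\mathcal M$, hence one in $\K$. For that solution the $\beta_j$ are not all zero, because the $u_i$ are independent. So we may assume that $\alpha_i,\beta_j\in\K$ in \eqref{eq:add}.

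Regroup the terms so that $(\alpha_i)$ and $(\beta_j)$ are independent families, and repeat the argument with $a$ and $b$ exchanged, using right invariant vector fields. This keeps $\alpha_i,\beta_j$ and replaces $u_i,v_j$ by elements of $\K$. Hence $F(ab)\in\Frac(\K\otimes\K)$.

Let $W$ be a variety with function field $\K$. We have obtained an associative rational law on $W$. The substitutions $(a,b)\mapsto(a,a^{\pm1}b)$ and $(a,b)\mapsto(ab^{\pm1},b)$ all preserve $\Frac(\K\otimes\K)=\C(W\times W)$. So (W1) applies and gives a connected algebraic group $E$ with $\C(E)=\K$. The inclusion $\C(E)\subset\mathcal M$ defines a holomorphic map $\iota$ to $E$ outside a proper analytic subset of a neighborhood of $1$. Its image is Zariski dense, and $\iota(ab)=\iota(a)\iota(b)$ wherever this makes sense. The formula $\iota(a)=\iota(ab)\iota(b)^{-1}$, with $b$ small and general, extends $\iota$ holomorphically to a neighborhood of $1$.
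\end{proof}

\begin{Theorem}\label{thm:E}
Let $\G$ be any finite-dimensional $\mathcal D$-groupoid. There are a connected algebraic group $E$ and a local homomorphism $\iota\colon\mathbf G\to E$ with Zariski dense image such that:
\begin{itemize}\itemsep=0pt
\item[$(a)$] $\K=\iota^*\C(E)$.
\item[$(b)$] $\Sigma$ preserves $\K$, and $\C(\G^0)^\F=\K^\Sigma$. Thus $\delta(\G)=r-\trdeg_\C\C(E)^\Sigma$.
\item[$(c)$] The matrix entries of $\Ad_g$ lie in $\K$, and $(\gamma_1,\gamma_2)\in\Sigma$ sends $\Ad_g$ to $\gamma_2^{-1}\Ad_g\gamma_1$.
\end{itemize}
\end{Theorem}

\begin{proof}
(a) We check the hypotheses of Lemma~\ref{lem:add}. For $X\in\g$, the field $\widetilde X$ is a $t^*R$-linear combination of rational vector fields on $\G^0$, so it preserves $\mathcal P$. In the chart \eqref{eq:chart} it is the right invariant field $X$ on the factor $\mathbf G$. Hence $X$ preserves $\K$. The inversion of $\G$ is algebraic and exchanges $s$ and $t$, so it preserves $\mathcal P$. In the chart it reads $(x,g)\mapsto(gx,g^{-1})$, so $\K$ is stable under $g\mapsto g^{-1}$.

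Parametrize the composable pairs near the identity as $(j_ya,\ j_{b^{-1}y}b)$, with $y$ near $x_0$ and $a,b$ near $1$. The product is $j_{b^{-1}y}(ab)$. Composition is algebraic, the target of the product is that of the first factor, and its source is that of the second. So the pullback of $\mathcal P$ by composition lies in the field generated by the pullbacks of $\mathcal P$ from the two factors. For $F\in\K$, this gives
\[
F(ab)\sum_j\beta_j(y,a)v_j(y,b)=\sum_i\alpha_i(y,a)u_i(y,b),
\]
where the sum on the left is nonzero. After clearing denominators, all the $\alpha_i,\beta_j,u_i,v_j$ are holomorphic. Fixing a general $y$ near $x_0$ shows that $F(ab)\in\Frac(\mathcal M\otimes\mathcal M)$.

(b) The group $\Sigma$ commutes with the rational vector fields tangent to $\F$, so it preserves their field of constants $\K$. Moreover $\K^\Sigma=\K\cap\mathcal P^\Sigma=\K\cap\C(\G^0)=\C(\G^0)^\F$.

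(c) Let $w(x)\colon\g\to\Lie(\G)_x$ be the map $X\mapsto j_xX$. It is a fundamental matrix of $\nabla$. A point $j_x\sigma\in\G$ induces a linear map $\tau(j_x\sigma)\colon\Lie(\G)_x\to\Lie(\G)_{\sigma(x)}$, which depends algebraically on the point. Since $g_*X=\Ad_gX$, we have
\[
\Ad_g=w(gx)^{-1}\,\tau(j_xg)\,w(x).
\]
The right side has entries in $\mathcal P$, and the left side does not depend on $x$. The element $(\gamma_1,\gamma_2)$ fixes $\tau$, and multiplies $w(x)$ and $w(gx)$ on the right by $\gamma_1$ and $\gamma_2$ respectively.
\end{proof}

\subsection{Transcendence degree of a very general solution}

Let $G_{\rm ad}\subset\GL(\g)$ be the connected algebraic group obtained as the Zariski closure of the matrices $\Ad_g$ for $g$ near $1$. By Theorem~\ref{thm:E}(c), we have $\C(G_{\rm ad})\subset\K$, and $\Sigma$ acts on $G_{\rm ad}$ by left and right multiplication.

\begin{Theorem}\label{thm:delta}
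Let $\G$ be a finite-dimensional $\mathcal D$-groupoid.
\begin{itemize}\itemsep=0pt
\item[$(a)$] Suppose that $\Gamma$ is finite, and pass to a cover on which it is trivial. Let $(\widehat G,f,\lambda)$ be a reduced model of the canonical form on $\G^0$, and let $C\subset\widehat G$ be the smallest algebraic subgroup whose Lie algebra contains $\ker\lambda$. Then
\[
\delta(\G)=\dim C-\dim\ker\lambda .
\]
\item[$(b)$] Suppose that $[\g,\g]=\g$ and $\z=0$, for instance that $\g$ is semisimple. Then $\delta(\G)$ is the dimension of a general orbit of $\Sigma$ in $G_{\rm ad}$.
\item[$(c)$] If in $(b)$ the groupoid is transitive, then for general $h\in G_{\rm ad}$,
\[
\delta(\G)=\dim\Gamma h\Gamma=\dim\bigl(\gal(\nabla)+h\,\gal(\nabla)\,h^{-1}\bigr).
\]
\end{itemize}
\end{Theorem}

\begin{proof}
(a) Passing to a cover does not change $\delta(\G)$. On the cover $\mathcal P=\C(\G^0)$, so $\delta(\G)=r-\dim E$. Since $\dim\widehat G=r+\dim\ker\lambda$, we must show that $\dim E=\dim\widehat G-\dim C$.

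The group $C$ is central, by Propositions~\ref{prp:unique} and~\ref{prp:exist}. On $\F$ the form $f^*\omega_{\widehat G}$ takes values in $\ker\lambda$, so $f$ modulo $C$ is constant on the leaves. As $\omega$ is onto, the image of $f^*\omega_{\widehat G}$ and $\ker\lambda$ together span $\Lie(\widehat G)$, so this map to $\widehat G/C$ is dominant. Hence $\dim E\geq\dim\widehat G/C$.

Conversely, $\phi(j_xg)=\iota(g)$ defines a dominant rational map $\G^0\dashrightarrow E$ with $\phi^*\omega_E=d\iota\circ\omega$. Therefore $d\iota$ is onto, and $(E,\phi,\mathrm{id})$ is a reduced model of the Maurer--Cartan form $d\iota\circ\omega$. The triple $(\widehat G,f,d\iota\circ\lambda)$ is another model of this form, and it satisfies (R1). Its reduction is $\widehat G/D$, where $\Lie(D)\subset\ker(d\iota\circ\lambda)$. By Proposition~\ref{prp:unique} we have $\dim\widehat G/D=\dim E$, which forces $\Lie(D)=\ker(d\iota\circ\lambda)$. This contains $\ker\lambda$, so $C\subset D$ and $\dim E\leq\dim\widehat G/C$.

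(b) Since $\g$ is perfect, the composition of $\iota$ with any homomorphism from $E$ to an abelian variety is trivial. By density and Chevalley's structure theorem, $E$ is affine. A perfect subalgebra of the Lie algebra of an affine group is the Lie algebra of a closed subgroup \cite[Corollary~II.7.9]{Bor}. Applied to $d\iota(\g)$ and to $\ad\g\simeq\g$, this gives $\dim E\leq r$ and $\dim G_{\rm ad}=r$. So $\K$ is algebraic over $\C(G_{\rm ad})$. The minimal polynomial of a $\Sigma$-invariant element has invariant coefficients, so $\K^\Sigma$ is algebraic over $\C(G_{\rm ad})^\Sigma$. By Rosenlicht's theorem on rational invariants, the transcendence degree of the latter field is the codimension of a general orbit. Now apply Theorem~\ref{thm:E}(b).

(c) After shrinking $M$, the map $(s,t)\colon\G^0\to M\times M$ is a submersion at the identity over $x_0$. Complete local algebraic coordinates on $M\times M$ to such coordinates on $\G^0$. The additional coordinates form a transcendence basis of $\C(\G^0)$ over $\C(M\times M)$, and they are algebraically independent over all meromorphic germs on $M\times M$. Therefore
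\[
\dim\Sigma=\trdeg\bigl(s^*R\cdot t^*R\,/\,\C(M\times M)\bigr)=2\dim\Gamma ,
\]
because $s^*R$ and $t^*R$ consist of functions of separate variables. So $\Sigma$ has finite index in $\Gamma\times\Gamma$. The tangent space at $h$ to its orbit is $\gal(\nabla)h+h\,\gal(\nabla)$, and (b) gives the formula.
\end{proof}

\begin{Example}
For $Q\in\C(x)$, the Kummer equation
\[
\frac{\varphi'''}{\varphi'}-\frac32\Bigl(\frac{\varphi''}{\varphi'}\Bigr)^2+Q(\varphi)\,\varphi'^2=Q(x)
\]
defines a transitive $\mathcal D$-groupoid with Lie algebra $\mathfrak{sl}_2$. The connection $\nabla$ is the symmetric square of $\psi''+\frac12Q\psi=0$ \cite{ABC}. Let $e$ be the dimension of the Galois group of this second-order equation. A line in $\mathfrak{sl}_2$ differs from its general conjugate, and two distinct Borel subalgebras span $\mathfrak{sl}_2$. So, for a very general solution $\varphi$, the transcendence degree of $\C(x,\varphi,\varphi',\varphi'')$ over $\C(x)$ is
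\[
0\ \text{ if }e=0,\qquad 2\ \text{ if }e=1,\qquad 3\ \text{ if }e\geq2 .
\]
The value $1$ never occurs.
\end{Example}

\begin{Remark}
Outside the cases of Theorem~\ref{thm:delta}, Theorem~\ref{thm:E} characterizes $E$, but we have no closed formula for it. The double coset formula does not extend to all centerless Lie algebras. Indeed, the symmetries of the parallelism $(du,\ dv+v\,du)$ of $\C^2$, which appears in \cite{BC}, are the maps $(u,v)\mapsto(u+\alpha,\ v+\beta e^{-u})$. Their Lie algebra is that of the affine group of the line. The Galois group is a maximal torus of that group, and a general double coset has dimension $2$, whereas $\delta(\G)=1$. Here $\K=\C(\alpha,e^\alpha,\beta)$, so $E$ has dimension $3$, and $\K^\Sigma=\C(\alpha)$, in agreement with Theorem~\ref{thm:E}.
\end{Remark}

\end{document}
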